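# How quietly can one swim in a superfluid?: Exact silent strokes and the least energy left in a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propulsion from rest to rest is studied analytically in the nonlinear Gross-Pitaevskii theory in $d=2$ and $3$ dimensions. A mirror-symmetric, freely deformable swimmer can advance and leave exactly no excitation if and only if its mass equals the mass of the fluid it displaces. It can then do so at any speed, including supersonic speeds. A swimmer with excess mass $M_{\rm ex}$ that moves a distance $a$ in a long time $T$ must leave an energy of at least $C_dM_{\rm ex}^2a^2/T^{d+2}$ to leading order. The constants $C_2=32/\pi$ and $C_3=60/\pi$ are optimal.

## 1. Introduction

Sound in a superfluid has no energy gap. A body that changes its shape can therefore radiate however slowly it moves. Can a swimmer reach a new position and leave the fluid exactly in its ground state? If not, how much energy must it leave behind?

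The starting point is the work of Saito [1], who simulated articulated bodies and condensate droplets with the two-dimensional Gross-Pitaevskii (GP) equation. He concluded that sufficiently flexible swimmers advance without exciting waves. We show that the exact form of this statement depends on a single number, the excess $M_{\rm ex}$ of the swimmer's mass over the displaced mass. If $M_{\rm ex}=0$, there are exact solutions with no emission at any speed. If $M_{\rm ex}\ne0$, no amount of flexibility suffices, and the least energy left by a slow journey is

$$
E_{\min}\simeq C_d\,\frac{M_{\rm ex}^2a^2}{\varrho\,v_s^{\,d}\,T^{d+2}},\qquad C_2=\frac{32}{\pi},\quad C_3=\frac{60}{\pi}. \tag{1}
$$

Here $\varrho$ is the mass density of the fluid and $v_s$ is the sound velocity.

The cost (1) disappears as $v_s\to\infty$, in agreement with the classical theory of swimming in incompressible ideal fluids [2]. Avron, Gutkin, and Oaknin found dissipationless swimming in a one-dimensional Fermi gas in the adiabatic limit [3]. Propulsion by vortex shedding has been observed in a fluid of light [4]. For impurities on prescribed paths, radiation due to acceleration has been calculated perturbatively [5], and drag-free supersonic states are known in one dimension [6]. Wake-free cloaks have been proposed for classical fluids [7]. To our knowledge, neither the exact criterion for a free swimmer in a condensate nor the law (1) has been obtained before.

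Section 2 proves the lower bound, constructs the silent strokes, and shows that the bound is attained. Section 3 treats swimmers made of other condensates. Section 4 summarizes the results and their limits.

## 2. Deformable bodies in a superfluid

We use the model of Ref. [1] in the whole space. Units are chosen so that $\hbar$, the atomic mass, and the sound velocity are unity, and the density is normalized to unity at infinity. A swimmer with mass $M>0$ and center of mass $X(t)$ produces a real potential $V(x,t)$, and

$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(V+|\psi|^2-1)\psi,\qquad M\ddot X=\int|\psi|^2\,\nabla V\,dx. \tag{2}
$$

The *stroke* is the potential seen from the body. It is $U(y,t)=V(y+X(t),t)$ when the body does not turn. Throughout, $V$ and $\psi-1$ are smooth in time with values in the Schwartz space $\mathcal S$ of rapidly decreasing functions.

Write $x=(x_1,x')$, and let $e$ be the unit vector along $x_1$. A function is *symmetric* if it is even in each component of $x'$. Our lower bounds use only Eq. (2), so they also hold for bodies that turn during the stroke. Our constructions are symmetric, so no torque arises in them.

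A density $n$ is *admissible* if $n>0$ and $n-1\in\mathcal S$. The rest state is $\psi=\sqrt{n_0}$ with $n_0$ admissible. Its potential, the displaced mass, and the excess mass are

$$
V_0=1-n_0+\frac{\nabla^2\sqrt{n_0}}{2\sqrt{n_0}},\qquad M_0=\int(1-n_0)\,dx,\qquad M_{\rm ex}=M-M_0. \tag{3}
$$

A *journey* is a solution of Eq. (2) on $[0,T]$ with $\psi(0)=\sqrt{n_0}$ and $X(0)=\dot X(0)=0$. At time $T$ the swimmer resumes the shape $V_0(x-X)$. Put $n=|\psi|^2$ and $n_X=n_0(\cdot-X)$. The total energy then exceeds its rest value by

$$
E=\frac M2|\dot X|^2+\frac12\int\Big[n_X\Big|\nabla\frac{\psi}{\sqrt{n_X}}\Big|^2+(n-n_X)^2\Big]dx\qquad(t=T). \tag{4}
$$

This is the Lassoued-Mironescu identity [8]. It follows by inserting $\psi=\sqrt{n_X}f$ in the GP energy, integrating by parts, and using Eq. (3). We call a journey *silent* if $E=0$.

With $\nu=n-1$ and $J={\rm Im}(\psi^*\nabla\psi)$, Eq. (2) gives

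$$
\partial_t\nu+\nabla\cdot J=0,\qquad \partial_tJ_i+\partial_k\Pi_{ik}=-n\,\partial_iV, \tag{5}
$$

$$
\Pi_{ik}={\rm Re}(\partial_i\psi^*\partial_k\psi)+\big(\nu+\tfrac12\nu^2-\tfrac14\nabla^2\nu\big)\delta_{ik}.
$$

These equations remain valid when vortices are present. They imply that $M\dot X+\int J\,dx=0$ on every journey. One more integration gives

$$
MX(t)+\int x\,[n(x,t)-n_0(x)]\,dx=0. \tag{6}
$$

### 2.1 Swimmer with excess mass

We first show that a swimmer with $M_{\rm ex}\neq0$ cannot travel silently. A family of journeys with $T\to\infty$ is called *acoustically compact* if, for every $\gamma>0$,

$$
\sup_t\int_{|x|>\gamma T}n|\nabla V|\,dx=o(T^{-2}),\qquad
\sup_t\int_{|x|>\gamma T}(|\nabla\psi|^2+\nu^2)\,dx=o(T^{-1}). \tag{7}
$$

The first condition says that the swimmer is small compared with the distance covered by sound. The second is mild, because its failure would put an energy of order $1/T$ or more into the far field, far above Eq. (1). Nothing is assumed about the size of the disturbance near the swimmer.

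**Theorem 1.** *A silent journey satisfies $M_{\rm ex}X(T)=0$. An acoustically compact family with $X(T)\to ae$ satisfies*

$$
\liminf_{T\to\infty}T^{d+2}E\ \ge\ C_dM_{\rm ex}^2a^2,\qquad \frac1{2C_d}=\int_{|z|<1/2}z_1^2\,dz. \tag{8}
$$

The last integral is $\pi/64$ for $d=2$ and $\pi/120$ for $d=3$.

*Proof.* If $E=0$, then $n=n_X$ at time $T$, and Eq. (6) reads $(M-M_0)X(T)=0$.

For the bound, we localize Eq. (6) by means of a sound wave. Fix $\gamma>0$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|z|\le\frac12+\gamma$ and to $0$ for $|z|\ge\frac12+2\gamma$. Let $w(z,s)$ solve $w_{ss}=\nabla^2w$ with $w=0$ and $w_s=z_1\chi$ at $s=0$. Put

$$
\tau=t-T/2,\qquad W(x,t)=T^2w(x/T,\tau/T).
$$

Waves propagate with unit speed. Hence, for $0\le t\le T$, we have $W=\tau x_1$ in $|x|\le\gamma T$, and $W$ is supported in a ball of radius $O(T)$. Define

$$
Q=M(X_1-\tau\dot X_1)+\int(W_t\,\nu-\nabla W\cdot J)\,dx.
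$$

Differentiate $Q$ using Eqs. (2) and (5). The linear pressure term cancels because $W_{tt}=\nabla^2W$, and we obtain

$$
\dot Q=\int\Big[-\partial_i\partial_kW\,{\rm Re}(\partial_i\psi^*\partial_k\psi)-\tfrac12\nu^2\nabla^2W+\tfrac14\nu\nabla^4W+n(\nabla W-\tau e)\cdot\nabla V\Big]dx. \tag{9}
$$

The integrand vanishes for $|x|<\gamma T$. By scaling,

$$
\partial_i\partial_kW=O(1),\qquad \|\nabla^4W\|_2=O(T^{d/2-2}),\qquad \nabla W-\tau e=O(T).
$$

Since $d\le3$, Eq. (7) makes every term in Eq. (9) $o(1/T)$, uniformly in $t$. Thus $Q(T)-Q(0)\to0$.

The rapid decay of $n_0-1$ gives $Q(T)-Q(0)=M_{\rm ex}a+R+o(1)$, where

$$
R=-\tfrac12MT\dot X_1+\int[W_t(n-n_X)-\nabla W\cdot J]\,dx\qquad(t=T).
$$

Therefore $R\to-M_{\rm ex}a$. We have $|J|\le\sqrt{n\,n_X}\,|\nabla(\psi/\sqrt{n_X})|$, so the Cauchy-Schwarz inequality yields

$$
R^2\le2E\Big[\frac{MT^2}4+\int(W_t^2+|\nabla W|^2)\,dx+\int\nu|\nabla W|^2dx\Big].
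$$

The first integral is conserved and equals $T^{d+2}\int z_1^2\chi^2dz$. We may assume $E\le1$. Then $\|\nu\|_2=O(1)$, and the second integral is $O(T^{2+d/2})$. Consequently

$$
\liminf T^{d+2}E\ge\frac{M_{\rm ex}^2a^2}{2\int z_1^2\chi^2dz}.
$$

Letting $\gamma\to0$ proves Eq. (8). ∎

Physically, the fluid must take up the mass dipole $-M_{\rm ex}a$, and sound can spread it only over a distance of order $T$. The link between a body's far field, its displaced mass, and dipole radiation is classical [9].

### 2.2 Neutrally buoyant swimmer

We next show that Eq. (6) is the only obstruction.

**Theorem 2.** *Let $n_0$ be symmetric and $M_{\rm ex}=0$.*

*(a) For every $a\ne0$ and $T>0$ there is a symmetric silent journey with $X(T)=ae$. Its stroke equals $V_0$ near $t=0$ and $t=T$, so it can be repeated periodically.*

*(b) If $n_0=1$ for $|x|\ge R_0$, the journey can be chosen with $V=0$ and $\psi=1$ for $|x|\ge R_0+2|a|$ at all times.*

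*(c) For fixed $T$, the strokes in (a) can be chosen so that $U-V_0\to0$ uniformly as $a\to0$.*

*(d) There are rest states with a silent journey of nonzero length on which $V>0$ everywhere and at all times.*

We use the inverse method of fast-forward theory [10]. Suppose that a real phase $\phi$ and an admissible density $n$ satisfy

$$
\partial_tn+\nabla\cdot(n\nabla\phi)=0. \tag{10}
$$

Then $\psi=\sqrt n\,e^{i\phi}$ solves the GP equation with

$$
V=1-n+\frac{\nabla^2\sqrt n}{2\sqrt n}-\partial_t\phi-\frac12|\nabla\phi|^2. \tag{11}
$$

If $X$ is defined by Eq. (6), Newton's equation in (2) follows from Eq. (5).

The difficulty is localization. For a prescribed $n$, the solution of Eq. (10) generally has multipole tails, and so does $V$. All these multipoles must vanish at every instant.

Call a smooth family $\phi_s\in\mathcal S$, $0\le s\le1$, a *localized flow*. Call the map obtained by following $\nabla\phi_s$ from $s=0$ to $s=1$ a *move*. After reparametrization, $\phi_s=0$ near both ends. Flows can thus be concatenated and reversed, and the moves form a group.

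**Lemma.** *Let $n,n'$ be admissible, with $\int(n-n')\,dx_1=0$ for every $x'$. Then a localized flow carries $n$ to $n'$. It can be chosen with the following properties.*

*(i) It is symmetric if $n$ and $n'$ are.*

*(ii) If $n-n'$ is supported in a ball, the flow is supported in any given larger concentric ball.*

*(iii) If $n,n'$ tend in $1+\mathcal S$ to the same admissible density, the flow and its $s$ derivatives tend to zero in $\mathcal S$. This is compatible with (ii) for fixed balls.*

The closest known statement is due to Abdelgalil and Georgiou [11]. On a closed connected manifold, they factor every diffeomorphism isotopic to the identity into finitely many optimal transport maps. We need control of decay, support, size, and symmetry, so we prove the version required here directly.

*Proof of the lemma.* A *slide* is a map $h={\rm id}+\alpha e$ with $\alpha\in\mathcal S$ and $1+\partial_1\alpha>0$. Its *area* is the function $A(x')=\int\alpha\,dx_1$. Changes of variables give three rules:

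- Areas add for slides with disjoint supports.
- The area of $h^{-1}$ is $-\int\alpha(1+\partial_1\alpha)\,dx_1=-A$.
- Conjugation by the stretch $S={\rm diag}(\sigma,1,\dots,1)$ multiplies the area by $\sigma^2$.

*Step 1: reduction to slides.* Define $\alpha$ by

$$
\int_{x_1}^{x_1+\alpha(x)}n'(y,x')\,dy=\int_{-\infty}^{x_1}(n-n')(y,x')\,dy.
$$

The right-hand side belongs to $\mathcal S$, and $n'$ is bounded below by a positive constant. Hence $\alpha\in\mathcal S$. Differentiation gives $n'(x+\alpha e)(1+\partial_1\alpha)=n$, so ${\rm id}+\alpha e$ is a slide carrying $n$ to $n'$. In cases (i)–(iii), $\alpha$ is respectively symmetric, supported in the ball, and small. It remains to realize slides as moves.

*Step 2: two elementary moves.* Let $f\in C_c^\infty$ have Hessian $D^2f\ge-\frac23$. Then $F_s={\rm id}+s\nabla f$ is a diffeomorphism for $0\le s\le1$. Define

$$
\phi_s\circ F_s=f+\tfrac s2|\nabla f|^2.
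$$

Differentiation gives $(\nabla\phi_s)\circ F_s=\nabla f=\partial_sF_s$. Thus ${\rm id}+\nabla f$ is a move. This is the displacement interpolation of optimal transport [12].

A stretch about a plane $x_1=c$ agrees with a move on any given box. To see this, multiply $\frac12(\ln\sigma)(x_1-c)^2$ by a symmetric cutoff equal to $1$ near the region swept by the box.

*Step 3: slides of zero area.* Put

$$
Z_L=[-L,L]\times[-\tfrac23,\tfrac23]^{d-1},\qquad \Omega=(-10,10)\times(-1,1)^{d-1},
$$

and let $\sigma^2=1+\delta$ with $0<\delta\le1$. Let $P={\rm id}+\beta e$ have zero area and support in $Z_6$. Then

$$
v=\delta^{-1}\int_{-\infty}^{x_1}\beta(y,x')\,dy
$$

is also supported in $Z_6$. Assume $\|D^2v\|_\infty\le\frac12$, and define

$$
G={\rm id}-\nabla v,\qquad u\circ G=v-\tfrac12|\nabla v|^2,\qquad H={\rm id}+\nabla(u\circ S).
$$

Then $(\nabla u)\circ G=\nabla v$ and $(D^2u)\circ G=D^2v\,(1-D^2v)^{-1}\ge-\frac13$. By Step 2, $G$ and $H$ are moves. Since $SHS^{-1}={\rm id}+S^2\nabla u$, we have the exact identity

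$$
SHS^{-1}G={\rm id}+(S^2-1)\nabla v={\rm id}+\delta\,(\partial_1v)\,e=P. \tag{12}
$$

The map $H$ is supported in $Z_6$. We may therefore replace $S$ in the product by a move that agrees with $S$ on $Z_6$ and whose flow is supported in $\Omega$. Thus $P$ is a move.

*Step 4: small slides in a box.* Let $h={\rm id}+\alpha e$ have support in $Z_1$ and area $A$. Suppose that $\|\alpha\|_{C^k}\le B_k\delta^3$ for all $k$. Introduce two amplified copies,

$$
h_\pm(x)=x+\delta^{-1}\alpha(x\mp4e)\,e.
$$

Let $K$ be a move supported in $\Omega\cap\{2<x_1<6\}$ that stretches $Z_1+4e$ by $\sigma$ about $x_1=4$. Put

$$
P=h\,h_-\,Kh_+^{-1}K^{-1},\qquad P'=h_-h_+^{-1}.
$$

The area of $P$ is $A+A/\delta-(1+\delta)A/\delta=0$, and the area of $P'$ is also zero. Both displacements are $O(\delta^2)$ in every $C^k$. Step 3 applies to both once $\delta$ is below a threshold depending on $B_2$. Because $K$ commutes with $h$ and $h_-$,

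$$
h=K^{-1}PK\,P'^{-1}. \tag{13}
$$

So $h$ is a move, with flow supported in a fixed compact subset of $\Omega$. The quantities $v$, $u$, and $\ln\sigma$ are $O(\delta)$ in every $C^k$. The same holds for the flow and its $s$ derivatives, with constants depending only on the $B_k$.

*Step 5: general slides.* First let $\alpha$ be small in $C^4$. Take a partition of unity $\theta_j(x)=\theta(x-j)$, $j\in\mathbb Z^d$, with $\theta$ symmetric and supported in $[-\frac23,\frac23]^d$. Color $j$ by $j_1$ modulo $20$ and by its other coordinates modulo $2$. Boxes $j+\Omega$ of one color are disjoint.

Let $\Theta_p$ be the sum of the $\theta_j$ of the first $p$ colors, and put $h_p={\rm id}+\Theta_p\alpha e$. Then $h$ is the product of the finitely many maps

$$
h_ph_{p-1}^{-1}={\rm id}+\sum_{j\ {\rm of\ color}\ p}\alpha_je,\qquad \alpha_j=(\theta_j\alpha)\circ h_{p-1}^{-1}.
$$

Each $\alpha_j$ is supported in $j+Z_1$. For $\alpha_j\neq0$, choose $\delta_j=\|\alpha_j\|_\infty^{1/6}$. The Landau-Kolmogorov interpolation inequality gives

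$$
\|\alpha_j\|_{C^k}\le c_k\|\alpha_j\|_\infty^{1/2}\|\alpha_j\|_{C^{2k}}^{1/2}\le B_k\delta_j^3,
$$

with $B_k$ independent of $j$.

Now run the flows of Step 4 simultaneously in all boxes of one color. Their sum belongs to $\mathcal S$, because $\delta_j$ decreases faster than any power of $|j|$. It tends to zero when $\alpha\to0$ in $\mathcal S$, which proves (iii). The construction commutes with transverse reflections, which proves (i). Only boxes near the support of $\alpha$ are used, and the lattice can be made as fine as desired by a dilation. This proves (ii).

Finally, any slide is a finite product of small ones, obtained by subdividing the path ${\rm id}+s\alpha e$. This preserves symmetry and support. ∎

*Proof of Theorem 2.* The densities $n_0$ and $n_{ae}$ satisfy the hypothesis of the lemma. Put $\phi(x,t)=T^{-1}\phi_{t/T}(x)$, and define $n$, $V$, and $X$ by Eqs. (10), (11), and (6). This gives an exact solution of Eq. (2) that is at rest near both end times. Equation (6) gives $MX(T)=M_0ae$. Since $M=M_0$, we have $X(T)=ae$ and $E=0$. This proves (a). Statements (b) and (c) follow from (ii) and (iii).

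For (d), we use a density tail that can translate rigidly. For $r=|x|\ge4$, define $f$ and a radial density $n_*$ by

$$
f=\frac{x_1\exp(-r)}r,\qquad \frac{d\ln n_*}{dr}=\frac{1-(d-1)(r^{-1}+r^{-2})}{\exp(r)+1},\qquad n_*(\infty)=1.
$$

Direct differentiation gives

$$
\nabla\cdot[n_*(\nabla f-e)]=0, \tag{14}
$$

and $1-n_*\sim\exp(-r)$. Extend $n_*$ smoothly and radially to $r<4$ with $0<n_*<1$, and extend $f$ using a radial cutoff. Replace the pair by $n_*(x/\ell)$ and $\ell f(x/\ell)$, which preserves Eq. (14) outside a ball. For a fixed large $\ell$, the rest potential $V_*$ given by Eq. (3) satisfies

$$
V_*\ge\tfrac12(1-n_*)>0,\qquad |f|+|\nabla f|\le {\rm const}\cdot V_*.
$$

Let $n^{(s)}$, $-1\le s\le1$, be transported by $\phi_s=\epsilon f(x-s\epsilon e)$, with $n^{(0)}=n_*$. By Eq. (14), $n^{(s)}=n_*(x-s\epsilon e)$ outside a fixed ball. Since $f$ is odd in $x_1$, the densities $n^{(\pm1)}$ are mirror images under $x_1\to-x_1$.

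It follows that $n^{(1)}(x)-n^{(-1)}(x-2\epsilon e)$ has compact support and zero line integrals. The lemma joins these two densities by a flow in a fixed ball, which tends to zero with $\epsilon$. Take $n_0=n^{(-1)}$ and $M=M_0=\int(1-n_*)\,dx>0$. The two flows in succession give a silent journey of length $2\epsilon$.

Fix $T$. Outside a fixed ball, Eq. (11) gives $V=[1+O(\epsilon)]V_*(x-s\epsilon e)$, with $s=1$ during the second flow. Inside the ball, $V\to V_*$ uniformly. Hence $V>0$ for small $\epsilon$. ∎

The mean speed $a/T$ in (a) and (b) is unrestricted. This does not conflict with Landau's criterion, which says when emission is allowed but does not require it.

A given stroke determines the motion uniquely. This follows from Gronwall's inequality for $\|\psi-\psi'\|_2+|X-X'|+|\dot X-\dot X'|$, where the primes denote a second solution. The strokes above therefore need no feedback.

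### 2.3 Quietest journey

The lemma also lets us attain the bound of Theorem 1 in the full nonlinear equation.

**Theorem 3.** *For every symmetric rest state, every $M>0$, and every $a$, there is a symmetric, acoustically compact family of journeys with $X(T)\to ae$ and $T^{d+2}E\to C_dM_{\rm ex}^2a^2$.*

*Proof.* The swimmer will store the mass dipole nearby and then release it as an optimally shaped pulse. Put $D=M_{\rm ex}a$, $z=x/T$, $s=t/T$, and $\lambda=T^{-d-1}$. Fix $\gamma>0$ for the moment.

*The pulse.* The function proportional to $(\frac14-|z|^2)_+$ with unit integral has $z_1$ derivative $-2C_dz_1$ in $|z|<\frac12$. The squared $L^2$ norm of this derivative is $2C_d$. By approximation, there is a smooth radial $b$, compactly supported in $|z|<\frac12$, with

$$
\int b\,dz=1,\qquad \|\partial_1b\|_2^2\le2C_d+\gamma.
$$

Let $q(s)=\int b(s-\frac12,z')\,dz'$. It is supported in $(s_0,1)$ for some $s_0>0$. Since $b$ is radial, the Fourier transforms obey $|\hat q(|k|)|=|\hat b(k)|$.

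Let $\mu\ge0$ be smooth and radial, with unit integral and support in $|z|<\gamma$. Put $\rho=D\,\partial_1\mu$ and solve

$$
\Phi_{ss}-\nabla^2\Phi=-q(s)\rho(z),\qquad \Phi=0\quad(s\le s_0).
$$

The solution is smooth, symmetric, odd in $z_1$, and compactly supported in $z$. Duhamel's formula and Plancherel's theorem give, at $s=1$,

$$
\|\Phi_s\|_2^2+\|\nabla\Phi\|_2^2=\|\rho*b\|_2^2=D^2\|\mu*\partial_1b\|_2^2\le D^2(2C_d+\gamma). \tag{15}
$$

To leave the body undisturbed, put $\tilde\Phi=(1-\zeta)\Phi$. Here $\zeta$ is a radial cutoff, equal to $1$ near the origin and supported in $|z|<\gamma$. Since $\Phi(0,s)=0$, we can shrink $\zeta$ until $\|\nabla\tilde\Phi\|_2^2\le\|\nabla\Phi\|_2^2+\gamma$ at $s=1$. Define

$$
\eta=-\Phi_s+\rho\int_s^1q\,ds'-\nabla^2\Big(\zeta\int_s^1\Phi\,ds'\Big).
$$

Then $\partial_s\eta=-\nabla^2\tilde\Phi$, and $\eta=-\Phi_s$ whenever $s=1$ or $|z|\ge\gamma$. The initial profile $\eta_0=\eta(\cdot,s_0)$ is odd in $z_1$, is supported in $|z|<\gamma$, and has $\int z_1\eta_0\,dz=-D$.

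*The journey.* For large $T$ we use three stages, with $V$ and $X$ given by Eqs. (11) and (6).

1. For $0\le t\le1$, a flow independent of $T$ carries $n_0$ to $n_{ae}$.
2. For $1\le t\le s_0T$, a flow supported in $|x|<2\gamma T$ carries $n_{ae}$ to $n_{ae}+\lambda\eta_0(x/T)$. The lemma applies because $\eta_0$ is odd in $z_1$.
3. For $s_0T\le t\le T$, we take $\phi=T^{-d}\tilde\Phi(x/T,t/T)$ and solve Eq. (10).

After stage 2, Eq. (6) gives $MX=(M_0a+D)e=Mae$.

In stage 3, the velocity in the variables $(z,s)$ is $\lambda\nabla\tilde\Phi$. It vanishes near $z=0$, so it changes $n_{ae}-1$ by less than any power of $1/T$. Expanding the transport of $1+\lambda\eta_0$ in $\lambda$, we obtain

$$
n=n_{ae}+\lambda\,\eta(z,s)+\lambda^2r_T(z,s). \tag{16}
$$

The remainder $r_T$ is supported in a fixed ball and bounded with all its $z$ derivatives, uniformly in $T$. Therefore

$$
M\dot X=-\int\nu\nabla\phi\,dx=O(\lambda^2T^d),\qquad X(T)=ae+O(\lambda).
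$$

*The energy.* In Eq. (4),

$$
n_X\big|\nabla(\psi/\sqrt{n_X})\big|^2=n|\nabla\phi|^2+n_X\big|\nabla\sqrt{n/n_X}\big|^2.
$$

By Eq. (16), the last term has integral $O(\lambda^2+\lambda^2T^{d-2})$. Also $\|n_{ae}-n_X\|_2=O(\lambda)$. These contributions and the kinetic energy of the body are $o(\lambda^2T^d)$. Since $\lambda^2T^d=T^{-d-2}$, Eq. (15) gives

$$
T^{d+2}E\to\tfrac12\big(\|\Phi_s\|_2^2+\|\nabla\tilde\Phi\|_2^2\big)_{s=1}\le C_dD^2+\tfrac\gamma2(D^2+1).
$$

*Acoustic compactness.* Consider $|x|>2\gamma T$. Stages 1 and 2 contribute only rapidly decreasing tails there. In stage 3, the terms of order $\lambda$ in $1-n-\partial_t\phi$ cancel, because $\eta=-\Phi_s$. Apart from such tails,

$$
\nabla V=O(\lambda^2T^{-1}+\lambda T^{-3})
$$

on a region of volume $O(T^d)$. The two integrals in Eq. (7), taken over $|x|>2\gamma T$, are therefore $O(T^{-4})$ and $O(T^{-d-2})$.

Finally, let $\gamma\to0$ sufficiently slowly as $T\to\infty$. The resulting diagonal family satisfies Eq. (7), $X(T)\to ae$, and $\limsup T^{d+2}E\le C_dD^2$. Theorem 1 supplies the opposite inequality. ∎

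Restoring the units in Theorems 1 and 3 gives Eq. (1).

## 3. Swimmers made of condensate droplets

The second swimmer of Ref. [1] consists of droplets of components 1 and 2 in a sea of component 3. All atoms have the same mass, and the stroke is a change of the interaction coefficients $g_{11}(t)$ and $g_{22}(t)$. The exact obstruction of Sec. 2.1 applies here as well.

Assume that $\psi_1$, $\psi_2$, and $\psi_3-1$ decrease rapidly, and that there are no currents initially. Put $\nu=\sum_j|\psi_j|^2-1$. The total force density is the gradient

$$
-\tfrac12\nabla\sum_{j,k}g_{jk}(t)|\psi_j|^2|\psi_k|^2,
$$

so the total momentum remains zero and $\int x\,\nu\,dx$ is constant. If the final densities are the initial ones shifted by $ae$, then

$$
a\int\Big(\sum_j|\psi_j|^2-1\Big)dx=0. \tag{17}
$$

Thus a droplet swimmer can travel silently only if it contains exactly as many atoms as it displaces.

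In Ref. [1], $g_{11}=g_{22}=g_{33}/3$ initially. Pressure balance, with the interfaces neglected, gives droplets about $\sqrt3$ times as dense as the sea. This estimate indicates that the simulated swimmer is not neutrally buoyant, and so cannot stop at a new position without leaving excitations.

## 4. Conclusions

We have determined when a swimmer in a GP superfluid can go from rest to rest without leaving excitations. Neutral buoyancy is necessary, for articulated bodies and droplets alike. For a mirror-symmetric body whose potential can be shaped freely, it is also sufficient, at every speed. Silent swimming is possible with arbitrarily small changes of shape, and there are purely repulsive examples. Without neutral buoyancy, the least energy left by a slow, acoustically compact journey is given by Eq. (1). Its rapid decrease, as $T^{-4}$ in two dimensions, is consistent with the absence of visible waves in the slow simulations of Ref. [1].

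These results are within mean-field theory. The silent strokes use freely shaped potentials, which for fast strokes may be strong and of either sign. The journeys of Theorem 3 use potentials whose range is small compared with $v_sT$ but grows with $T$. We have not decided whether a swimmer of fixed size attains the constant $C_d$, or whether a neutrally buoyant body with finitely many rigid links can be exactly silent.
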